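# Resonant instability of a singly quantized vortex in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight singly quantized vortex in an axisymmetric harmonic trap has real Bogoliubov frequencies, and it is usually expected to persist unless dissipation is present. This paper proves that the expectation fails for the repulsive Gross-Pitaevskii equation. After (I) a description of the relevant normal modes, it shows (II) that the anomalous mode and the co-rotating quadrupole mode can grow together when their frequencies are in the ratio 1:2. The necessary coupling and non-resonance conditions are verified (III) for a long low-density condensate. Analytic continuation (IV) extends them to every chemical potential $\mu>2\hbar\omega_\perp$, with at most isolated exceptions. For each such $\mu$, there is a trap anisotropy at which an exact solution emerges from the vortex like $1/|t|$.

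## I. VORTEX IN A NON-ROTATING TRAP

Dodd *et al.* [1] found in 1997 that a trapped vortex has an additional dipole mode, and Rokhsar [2] recognized that this "anomalous" mode has negative energy. Fetter's lectures [3] ask whether the vortex survives once the external rotation stops. The answer given there is that the core can leave the axis only if the condensate loses energy and angular momentum. It will be seen here that no loss is needed, because the condensate's own quadrupole mode can absorb both.

### A. Brief review of earlier work

Numerical studies of the Bogoliubov equations have supported the conventional picture, finding no complex frequency for a singly quantized vortex [4-6]. In an elongated trap, several anomalous modes appear, and the largest of their frequencies can exceed the threshold for surface modes [7,8]. A *driven* counter-rotating quadrupole mode decays into Kelvin waves [9,10], and parametric instabilities occur in simulations of vortex rings [11]. These effects do not show that the stationary straight vortex is unstable.

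Cuccagna and Maeda [12] and Kevrekidis *et al.* [13] showed that a negative-energy mode can destabilize a linearly stable state. Their mechanism relies on radiation into a continuous spectrum, which a harmonic trap lacks. The discrete counterpart is the 1:2 resonance of Cherry [14] and Markeev [15], which is the mechanism used here. For classical columnar vortices, Wang *et al.* [16] argue that selection rules forbid such explosive resonances among smooth modes.

The new task is to prove that the resonance actually occurs in a harmonically trapped condensate, that its coupling does not vanish, and that the infinitely many other modes do not suppress it.

### B. Bogoliubov equations

Use radial oscillator units, absorb the repulsive coupling into $\psi$, and let $\lambda=\omega_z/\omega_\perp$. The Gross-Pitaevskii (GP) equation is
$$i\partial_t\psi=\left(-\tfrac12\nabla^2+\tfrac12r^2+V_z+|\psi|^2\right)\psi,\qquad V_z=\tfrac12\lambda^2z^2. \tag{1.1}$$
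For angular momentum $l$, define
$$H_l=-\tfrac12\left(\partial_r^2+r^{-1}\partial_r-l^2r^{-2}\right)+\tfrac12r^2,\qquad h_l=H_l-\tfrac12\partial_z^2+V_z-\mu .$$
Round brackets $(\cdot,\cdot)$ denote integration with $r\,dr$ at fixed $z$, and angular brackets include the integral over $z$. The space $\Sigma^k$ is the domain of the power $k/2$ of the three-dimensional oscillator. In particular, $\Sigma^3$ is closed under multiplication.

For $\mu>2+\lambda/2$, the vortex is $\Psi=e^{i\phi}f(r,z)$, where $f$ is the unique positive solution [17] of
$$(h_1+\rho)f=0,\qquad \rho=f^2. \tag{1.2}$$
It is even in $z$. The operator $h_1+\rho$ is non-negative with null vector $f$, and $h_1+3\rho$ is positive. After a rescaling of $z$, the implicit function theorem shows that $f$ is analytic in $(\mu,\lambda)$, and the operators below form analytic families with fixed domain. With their angular factors, all eigenfunctions are smooth and rapidly decreasing.

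Write a perturbation of $\Psi$ as
$$w=e^{i\phi}\Big[w_0+\sum_{m\ge1}\left(u_me^{im\phi}-v_m^*e^{-im\phi}\right)\Big],\qquad U_m=(u_m,v_m).$$
The linearized equation is $i\sigma\partial_tU_m=\mathcal M_m(0)U_m$, where $\sigma={\rm diag}(1,-1)$ and
$$\mathcal M_m(\omega)=\begin{pmatrix}h_{m+1}+2\rho-\omega&-\rho\\-\rho&h_{m-1}+2\rho+\omega\end{pmatrix}. \tag{1.3}$$
The off-diagonal elements are negative. Hence the lowest eigenvalue $\Lambda_m(\omega)$ is simple, and it is the only one with a non-negative eigenvector [18]. It is analytic in all parameters, concave in $\omega$, and tends to $-\infty$ as $|\omega|\to\infty$. For a unit eigenvector, $\Lambda_m'=-\langle U,\sigma U\rangle$.

### C. Three special modes

**1. Dipole mode.** The ladder operators $c_l^\pm=\frac12(r\mp\partial_r+l/r)$ obey $H_{l\pm1}c_l^\pm=c_l^\pm(H_l\pm1)$. They give the exact dipole solution [19]
$$U_d=(u_d,v_d)=(c_1^+f,\;c_1^-f),\qquad \mathcal M_1(1)U_d=0,\qquad\langle U_d,\sigma U_d\rangle=\langle f,f\rangle>0 .$$

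Both components are non-negative. First, $(h_2+3\rho)(f/r-f_r)=rf+2\rho f/r>0$, so $f/r-f_r>0$ and $u_d>0$. Second,
$$(h_0+2\rho+1)v_d=\rho u_d>0,\qquad (h_0+2\rho+1)\,rf=(2+\rho)rf-2v_d .$$
The set where $v_d<0$ avoids the axis, and $rf$ is a positive strict supersolution on it. The maximum principle shows that this set is empty. Consequently, $\Lambda_1(1)=0$ and $\Lambda_1'(1)<0$.

**2. Anomalous mode.** By concavity, $\Lambda_1$ has exactly one other zero $\Omega_a<1$, and it is positive between the two. Normalize the corresponding positive vector by $\langle U_a,\sigma U_a\rangle=-1$. In the convention of ref. [3], this is the mode with $m=-1$ and frequency $-\Omega_a$.

**3. Quadrupole mode.** For $m\ge2$,
$$\langle U,\mathcal M_m(0)U\rangle=\langle u,(h_{m+1}+\rho)u\rangle+\langle v,(h_{m-1}+\rho)v\rangle+\langle u-v,\rho\,(u-v)\rangle>0 .$$
Thus $\Lambda_2$ has exactly one positive zero $\omega_q$. Normalize its positive vector by $\langle U_q,\sigma U_q\rangle=1$.

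Both zeros are simple, so $\Omega_a$, $\omega_q$, $U_a$, and $U_q$ depend analytically on $(\mu,\lambda)$. The two modes are even in $z$.

### D. Linear stability and nonlinear instability

Choose $\Omega_*\in(\Omega_a,1)$. The linearized motion conserves
$$\begin{aligned}Q(w)={}&\langle{\rm Re}\,w_0,(h_1+3\rho){\rm Re}\,w_0\rangle+\langle{\rm Im}\,w_0,(h_1+\rho){\rm Im}\,w_0\rangle\\&+\langle U_1,\mathcal M_1(\Omega_*)U_1\rangle+\sum_{m\ge2}\langle U_m,\mathcal M_m(0)U_m\rangle .\end{aligned}\tag{1.4}$$
Each term is positive except in the direction $i\Psi$, and the oscillator dominates uniformly for large $m$. Hence $Q$ is equivalent to the squared $\Sigma^1$ norm when ${\rm Im}\langle\Psi,w\rangle=0$. Every linear perturbation therefore stays bounded apart from a drift of the overall phase, in agreement with refs. [4-6].

The nonlinear problem involves the detuning $\Delta$ and the coupling $\Gamma$:
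$$\Delta=\Omega_a-\tfrac12\omega_q,\qquad \Gamma=\langle U_q,S(U_a,U_a)\rangle, \tag{1.5}$$
$$S(U,\tilde U)=f\,\big(u\tilde v+v\tilde u-u\tilde u,\;\;v\tilde v-u\tilde v-v\tilde u\big).$$

**Main result.** *There is a real-analytic curve $(\mu(s),\lambda(s))$, $s\in\mathbb R$, with $\lambda>0$ and $\mu>2+\lambda/2$, that has the following properties.*

1. *On the curve, $\omega_q=2\Omega_a$. As $s\to-\infty$, $\mu\to2$ and $\lambda=O[(\mu-2)^2]$. As $s\to+\infty$, $\mu\to\infty$.*

2. *For all $s$ outside a set with no accumulation point, eq. (1.1) has a solution such that*
$$\inf_\vartheta\|\psi(t)-e^{i\vartheta}\Psi\|=\frac{c+o(1)}{|t|}\quad\text{as }t\to-\infty, \tag{1.6}$$
*in both $L^2$ and $\Sigma^3$, with $c>0$ depending on the norm.*

Start this solution at a very early time. The initial state is then arbitrarily close to the vortex, yet it later reaches a fixed distance from every $e^{i\vartheta}\Psi$. Thus, *for every $\mu>2$, with at most isolated exceptions, some axisymmetric harmonic trap makes the vortex linearly stable but orbitally unstable.*

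## II. RESONANT GROWTH OF THE ANOMALOUS MODE

This section derives eq. (1.6) from three conditions, which secs. III and IV then verify:

(a) $\Delta=0$;

(b) $\Gamma\ne0$;

(c) neither $\mathcal M_3(3\Omega_a)$ nor $\mathcal M_4(4\Omega_a)$ has a null vector even in $z$.

All functions here are even in $z$, and condition (a) implies $0<\Omega_a<1$.

### A. Equation in the rotating frame

Although the trap is stationary, it is convenient to write
$$\psi=e^{-i\mu t-i\vartheta(t)}e^{-i\Omega_at(L_z-1)}(\Psi+w).$$
Then $i\partial_tw=G(w)-\dot\vartheta\,(\Psi+w)$, where
$$G(w)=\left[-\tfrac12\nabla^2+\tfrac12r^2+V_z-\mu-\Omega_a(L_z-1)+|\Psi+w|^2\right](\Psi+w).$$
The choice $\dot\vartheta={\rm Re}\langle\Psi,G\rangle/{\rm Re}\langle\Psi,\Psi+w\rangle$ preserves the condition ${\rm Im}\langle\Psi,w\rangle=0$. On this real subspace of $\Sigma^3$, the equation becomes
$$\partial_tw=Bw+N(w),\qquad N(w)=N_2(w,w)+O(\|w\|^3), \tag{2.1}$$
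with $N$ smooth near zero. For $m\ge1$, the linear part $B$ acts as $-i\sigma\mathcal M_m(m\Omega_a)$.

The group $e^{tB}$ conserves $Q(w)+Q(Bw)$. Since $0<\Omega_a<1$, this form is equivalent to the squared $\Sigma^3$ norm, and $B$ has compact resolvent. In the corresponding norm, $e^{tB}$ is isometric and $B$ is skew-adjoint. The projector $P$ onto its null space has finite rank, and $B$ is invertible on the complement.

### B. Amplitude equations

Let $y$ be the null vector with $U_1=A_1U_a$ and $U_2=A_2U_q$. The vector $N_2(y,y)$ contains only $m\le4$, and condition (c) removes $m=3$ and $4$ from its projection.

For $m=0$, the null space is spanned by $\partial_\mu\Psi$, and the projection is proportional to ${\rm Re}\langle\Psi,\cdot\rangle$. Conservation of particle number gives
$${\rm Re}\langle\Psi,N_2(y,y)\rangle=-{\rm Re}\langle y,By\rangle=0,$$
so this part also vanishes.

The linear part of $\dot\vartheta$ vanishes on $y$. The remaining terms therefore come from $\Psi^*w^2+2\Psi|w|^2$. This adds $-A_1^2S(U_a,U_a)$ to $i\sigma\partial_tU_2$. To $i\sigma\partial_tU_1$, it adds a vector whose product with $U_a$ is $-2\Gamma A_1^*A_2$. Hence $PN_2$ generates the equations
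$$\dot A_1=-2i\Gamma A_1^*A_2,\qquad \dot A_2=i\Gamma A_1^2. \tag{2.2}$$
They conserve the angular momentum $2|A_2|^2-|A_1|^2$, which allows both amplitudes to grow. The particular choice $A_1=1/(\sqrt2\,\Gamma)$, $A_2=i/(2\Gamma)$ gives
$$PN_2(y,y)=y, \tag{2.3}$$
so $y/|t|$ solves eq. (2.2) for $t<0$.

### C. Exact solution

Following the method of Kozlov and Furta for ordinary differential equations [20], seek a series $\sum_{j\ge1}|t|^{-j}w_j(\ell)$. Here $\ell=\ln|t|$, $w_1=y$, and each $w_j$ is a polynomial in $\ell$.

At order $|t|^{-2}$, eq. (2.1) reads $y=Bw_2+N_2(y,y)$. By eq. (2.3), it is solvable and determines $(1-P)w_2$. For $j\ge2$, the next orders are
$$(j-\partial_\ell)w_j=Bw_{j+1}+2N_2(y,w_j)+(\text{terms involving }w_1,\dots,w_{j-1}).$$
Projection with $P$ gives a finite linear system for $Pw_j$ with constant coefficients and a polynomial source. Such a system always has a polynomial solution. The complementary projection then determines $(1-P)w_{j+1}$.

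For any $J\ge3$, a sufficiently long partial sum $\bar w$ thus satisfies eq. (2.1) with a residual $E=O(|t|^{-J-2})$. An exact solution $\bar w+g$ follows from
$$g(t)=\int_{-\infty}^te^{(t-t')B}\left[N(\bar w+g)-N(\bar w)+E\right]dt' .$$
Consider the ball $\|g(t)\|\le|t|^{-J}$ for $t\le-t_0$. For large $t_0$, the Lipschitz constant of $N$ there is at most $C/|t|$, where $C$ is independent of $J$. The integral is therefore a contraction with factor $C/J$, and it maps the ball into itself if $J>2C$ and $t_0$ is large.

Hence $w=y/|t|+o(1/|t|)$. Since $y$ has no $m=0$ part, eq. (1.6) follows.

## III. VORTEX IN A LOW-DENSITY CONDENSATE

Define
$$x=\mu-2,\qquad n=\max\rho,\qquad \epsilon=1-\Omega_a>0,\qquad\epsilon_q=1-\tfrac12\omega_q,$$
so that $\Delta=\epsilon_q-\epsilon$. The first two subsections assume only that $n$ is small, and their constants are independent of $\mu$ and $\lambda$. The sign $\lesssim$ means inequality up to a constant factor, and $\asymp$ means that it holds in both directions.

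### A. Separation of the radial motion

The lowest radial states $\chi_l=(2/l!)^{1/2}r^le^{-r^2/2}$ have the overlaps
$$(\chi_l,\chi_1^2\chi_l)=(l+1)\,2^{-l-1},\qquad(\chi_2,\chi_1^2\chi_0)=2^{-3/2}. \tag{3.1}$$
Errors at fixed $z$ are measured in the radial norm $\|g\|_r=(H_l^4g,H_l^4g)^{1/2}$, or with a lower power after radial differentiation. This norm controls products and maxima. In particular, $\|\rho f\|_r\lesssim n\|f\|_r$.

Let $F=(\chi_1,f)$ and $\bar\rho=(\chi_1,\rho f)/F$. Then
$$\left(-\tfrac12\partial_z^2+V_z-x+\bar\rho\right)F=0. \tag{3.2}$$
Acting on $Fg$, the operator in eq. (3.2) gives $F\,Dg$, where
$$D=-\frac1{2F^2}\,\partial_zF^2\partial_z\ge0 .$$
Differentiating eq. (1.2) gives $(h_1+3\rho)(-f_z)=\lambda^2zf$. Hence $f$ and $F$ decrease for $z>0$.

Suppose that $(-\frac12\partial_z^2+V_z-x+\mathsf H)g=j$, where $\mathsf H$ is a function of $H_l$ and $\mathsf H\ge1$ on a subspace containing $g$. Kato's inequality then gives
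$$(D+1-\bar\rho)\,Y\le\|j\|_r/F,\qquad Y=\|g\|_r/F. \tag{3.3}$$
For $g=f-F\chi_1$, the right side is at most $Cn(1+Y)$, and the maximum principle gives $Y\lesssim n$. Uniformly in $z$, therefore,
$$f=F[\chi_1+O(n)],\qquad\bar\rho=F^2[\tfrac12+O(n)],\qquad F(0)^2\asymp n. \tag{3.4}$$

The operator in eq. (3.2) has lowest eigenvalue zero. It follows that $\Lambda_1(\omega)=-|1-\omega|+O(n)$ and $\Lambda_2(\omega)=\min(\omega,2-\omega)+O(n)$. Thus $\epsilon$ and $\epsilon_q$ are $O(n)$.

Introduce the positive axial amplitudes
$$\beta=\frac{(\chi_3,u_q)}F,\qquad\alpha=\frac{(\chi_2,u_a)}{\sqrt2F},\qquad\gamma=\frac{(\chi_0,v_a)}F,$$
along with $p=2\alpha+\gamma$ and $\delta=\gamma-\alpha$.

For $g=U_q-F\beta(\chi_3,0)$, eq. (3.3) and the projected equation give
$$(D+1)Y\le Cn(\beta+Y),\qquad |D\beta|\le Cn(\beta+Y).$$
For small $n$, these imply $(D+1-2Cn)(Y-4Cn\beta)\le0$, so $Y\le4Cn\beta$. The same argument applies to $U_a$, with $p$ in place of $\beta$. As a result,
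$$U_q=F\beta\,[(\chi_3,0)+O(n)],\qquad U_a=F\,[(\sqrt2\alpha\chi_2,\gamma\chi_0)+O(np)]. \tag{3.5}$$

Projection with the overlaps (3.1) now yields
$$(D+2\epsilon_q+W)\beta=0,\qquad W=\frac{(\chi_3,\,2\rho u_q-\rho v_q)}{F\beta}-\bar\rho=O(nF^2), \tag{3.6}$$
$$Dp=\epsilon(\gamma-2\alpha)+O(n^2p),\qquad\left(D+\tfrac34F^2\right)\delta=\epsilon(\alpha+\gamma)+O(n^2p). \tag{3.7}$$
The first-order part of $W$ cancels because $2(\chi_3,\chi_1^2\chi_3)=\frac12$. Integrating eq. (3.6) with weight $F^2$ gives $|\epsilon_q|\lesssim n^2$.

### B. Bound on the anisotropy

Assume $\Delta\ge0$, so that $\epsilon\lesssim n^2$. Let
$$\|\delta\|_F^2=\int F^2\delta^2dz,\qquad \mathcal E(\delta)=\int F^2(\delta'^2+F^2\delta^2)\,dz .$$
The negative norm of $U_a$ implies $\sqrt2\|\alpha\|_F\le\|\gamma\|_F+Cn\|p\|_F$, and hence $\|p\|_F\lesssim\|\delta\|_F$. The second of eqs. (3.7) then gives $\mathcal E(\delta)\lesssim n^2\|\delta\|_F^2$, with $\delta\ne0$.

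To obtain a lower bound, note that $g=-f_z+\lambda zf$ is positive for $z>0$ and obeys $(h_1+3\rho)g\ge\lambda g$. Thus $h_1+3\rho\ge\lambda$ on functions that vanish at $z=0$. Applied to $\chi_1F\delta$, this gives $\lambda\|\delta\|_F^2\lesssim\mathcal E(\delta)$ whenever $\delta(0)=0$.

For general $\delta$, use a cutoff on $|z|\le1/(2\sqrt x)$. There $F^2\asymp n$, because $F''\ge-2xF$. Since $\lambda<2x$, the result is
$$\lambda\|\delta\|_F^2\lesssim(1+x/n)\,\mathcal E(\delta).$$
Equation (3.2) also gives $n\lesssim x\le\frac12\lambda+Cn$. A combination of these bounds shows that $\lambda n/(\lambda+n)\lesssim n^2$. For small $n$, therefore,
$$\Delta\ge0\quad\text{implies}\quad x\asymp n,\qquad\lambda\lesssim x^2,\qquad\epsilon\lesssim x^2. \tag{3.8}$$

### C. Second-order shift of the quadrupole frequency

Consider first the planar problem, with no $z$ dependence and small amplitude $F$. Ordinary perturbation theory gives
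$$f/F=\chi_1+F^2\hat f+\cdots,\qquad U_q\propto(\chi_3,0)+F^2(\hat u,\hat v)+\cdots,$$
$$\hat f=-(H_1-2)^{-1}\chi_1^3,\qquad\hat u=-2(H_3-4)^{-1}\chi_1^2\chi_3,\qquad\hat v=H_1^{-1}\chi_1^2\chi_3, \tag{3.9}$$
where the first two inverses omit the lowest state. Substitution in $W$ yields $\omega_q-2=W=w_*F^4+o(F^4)$, with
$$w_*=\sum_{k\ge1}\frac{3a_k^2-4a_kb_k-4c_k^2}{2k}-\left(\chi_1^2\chi_3,\,H_1^{-1}\chi_1^2\chi_3\right).$$

Let $\chi_{kl}$ be the normalized Laguerre eigenfunctions of $H_l$. The coefficients follow by differentiating the integral $\int_0^\infty s^le^{-ts}L_k^l(s)\,ds=(k+l)!\,(t-1)^k/(k!\,t^{k+l+1})$ at $t=2$:
$$a_k=(\chi_{k1},\chi_1^3)=\frac{\sqrt{k+1}\,(2-k)}{2^{k+2}},$$
$$b_k=(\chi_{k1},\chi_3^2\chi_1)=\frac{\sqrt{k+1}\,(24-50k+15k^2-k^3)}{3\cdot2^{k+5}},$$
$$c_k=(\chi_{k3},\chi_1^2\chi_3)=\binom{k+3}{3}^{1/2}\frac{4-k}{2^{k+4}} .$$
The sum in $w_*$ is elementary:
$$\sum_{k\ge1}\frac{(k+1)(176-230k+71k^2-5k^3)}{768\cdot4^k}=\frac5{3888}.$$
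The subtracted term is at least $\frac12(\chi_1,\chi_1^2\chi_3)^2=\frac3{64}$. Hence
$$w_*\le\frac5{3888}-\frac3{64}<0. \tag{3.10}$$

### D. Axial structure at resonance

For the rest of sec. III, assume $\Delta=0$ and let $x\to0$. By eq. (3.8), the half-length $Z=\sqrt{2x}/\lambda$ satisfies $xZ\gtrsim x^{-1/2}$.

Fix a small $\eta>0$, and call $|z|\le z_1=(1-\eta)Z$ the bulk. The following estimates are uniform there, with constants that may depend on $\eta$. Each limit is obtained by centering at an arbitrary sequence of bulk points and passing to a subsequence.

**1. Density.** Let $\theta=1-z^2/Z^2$. On the length scale $x^{-1/2}$, the bounded function $F/\sqrt x$ converges to a solution of $g''=(g^2-2\theta)g$ on the whole line. The limit cannot be zero. Otherwise, $F$ divided by its value at the chosen point would converge, by Harnack's inequality, to a positive solution of $g''=-2\theta g$. The only bounded positive solution is the constant $\sqrt{2\theta}$, so
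$$F^2=2x\theta+o(x),\qquad F'/F=O(\sqrt x). \tag{3.11}$$

**2. Slow variation.** Equations (3.6) and (3.7) give $|D\beta|\lesssim x^2\beta$ and $|Dp|\lesssim x^2p$ for all $z$. In the bulk, $F^2$ is asymptotically constant on the length scale $1/x$. By Harnack's inequality, the positive functions $\beta$ and $p$, once normalized, have $C^1$ limits on that scale. In particular,
$$p'=O(xp),\qquad p''=O(x^{3/2}p).$$
The equations for $f$, $U_a$, and $U_q$ show that their second $z$ derivatives have relative size $O(x)$. By interpolation, their first derivatives have relative size $O(\sqrt x)$.

**3. Quadrupole mode.** On the length scale 1, the remainders in eqs. (3.4) and (3.5) for $f$ and $U_q$ are bounded after division by $F^3$ and $F^3\beta$, respectively. Their limits solve equations $(-\frac12\partial_z^2+\mathsf H)g=j$, with $\mathsf H\ge2$ and $j$ independent of $z$. The bounded solution is unique, so these limits are the functions (3.9). Consequently,
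$$W=4w_*\theta^2x^2+o(x^2).$$

On the scale $1/x$, the limit of $\beta$ is a positive solution of $g''=(4e+8w_*\theta^2)g$, where $e=\lim\epsilon/x^2$. Positivity at $\theta=1$ requires
$$e\ge2|w_*|>0. \tag{3.12}$$
For $\theta\le\frac12$, it follows that $4e+8w_*\theta^2\ge3e$.

Beyond $z_1$, eq. (3.6) gives $|W|\le C\eta x^2$, with $C$ independent of $\eta$. If $\eta$ is small, then $2\epsilon+W>0$ for all $z\ge Z/\sqrt2$. Integrating eq. (3.6) inward from infinity shows that $\beta$ decreases there. Its limit is thus a decaying exponential, and
$$\beta'/\beta\le-\sqrt{3\epsilon}+o(x)\qquad\text{for }\tfrac34Z\le z\le z_1. \tag{3.13}$$

**4. Anomalous mode.** Apply the maximum principle to the second of eqs. (3.7) on $|z-z_0|\le1/x$, using $|\delta|\le p$. A suitable barrier is
$$Cp(z_0)\left[x+\frac{\cosh\kappa(z-z_0)}{\cosh(\kappa/x)}\right],$$
where $\kappa$ is a small multiple of $\sqrt x$. It gives $\delta=O(xp)$. Since $U_d=F[(\sqrt2\chi_2,\chi_0)+O(x)]$, the anomalous mode is locally almost a rigid displacement:
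$$U_a=XU_d+R,\qquad X=\tfrac13p,\qquad R=O(xFX). \tag{3.14}$$

The equations $\mathcal M_1(1)U_d=0$ and $\mathcal M_1(1)U_a=-\epsilon\sigma U_a$ give the exact Wronskian relation
$$\partial_z\left[(U_d,U_d)X'+\partial_z(U_d,R)-2(\partial_zU_d,R)\right]=2\epsilon\,(U_d,\sigma U_a).$$
Here $(U_d,U_d)=F^2[3+O(x)]$ and $(U_d,\sigma U_a)=F^2X[1+O(x)]$. On the scale $1/x$, the terms containing $R$ vanish in the sense of distributions. The limit of $X$ therefore obeys $3g''=2eg$, and it is a non-negative combination of two exponentials. It follows that
$$\frac{|X'|}X\le\sqrt{\frac{2\epsilon}3}+o(x),\qquad\int_IX'^2dz\gtrsim x^2\int_IX^2dz, \tag{3.15}$$
where $I$ is any bulk interval with length between $1/x$ and $2/x$.

Because $\sqrt3>2\sqrt{2/3}$, eqs. (3.12), (3.13), and (3.15) imply
$$(\beta X^2)(\tfrac34Z)\ge e^{c_0xZ}\,m_1,\qquad m_1=(\beta X^2)(z_1), \tag{3.16}$$
with $c_0>0$ independent of $\eta$.

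### E. Sign of the coupling

The leading contributions to $\Gamma$ cancel, because a rigid displacement cannot excite an internal mode. An exact identity takes care of this cancellation.

Let $\mathcal A={\rm diag}(c_2^+,-c_0^-)$. The ladder relations, together with $v_d-u_d=f_r$ and $v_d+u_d=(r+1/r)f$, give
$$\mathcal M_2(1+\omega)\,\mathcal AU=\mathcal A\,\mathcal M_1(\omega)U+2S(U_d,U).$$
Apply this to $U_a$ and $U_d$, and note that $\mathcal M_2(2\Omega_a)=\mathcal M_2(1+\Omega_a)+\epsilon\sigma=\mathcal M_2(2)+2\epsilon\sigma$. For $\Xi=X\mathcal AU_a-\frac12X^2\mathcal AU_d$, the result is
$$\begin{aligned}S(U_a,U_a)-\mathcal M_2(2\Omega_a)\,\Xi={}&\tfrac12X'^2\mathcal AU_d+S(R,R)\\&+\left(\tfrac12X''-\epsilon X\sigma\right)\mathcal AR+X'\partial_z\mathcal AR .\end{aligned}\tag{3.17}$$

Take the product with $U_q$ over the bulk, and integrate the last term by parts. Since $\mathcal M_2(2\Omega_a)U_q=0$, the function $\Xi$ contributes only at the boundary. All boundary terms are $O(xm_1)$.

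Now $\mathcal AU_d=F[(\sqrt6\chi_3,0)+O(x)]$. By the estimates of the preceding subsection, the terms containing $R$ are $O(x^{5/2}F^2\beta X^2)$. Hence
$$\Gamma_{\rm bulk}=\int_{-z_1}^{z_1}F^2\beta\left\{\tfrac12\sqrt6\,X'^2[1+O(x)]+O(x^{5/2})X^2\right\}dz+O(xm_1).$$
The second of eqs. (3.15) shows that the positive term dominates the integral. One interval near $\frac34Z$, combined with eq. (3.16), then gives
$$\Gamma_{\rm bulk}\ge c\,x^2e^{c_0xZ}m_1-Cxm_1. \tag{3.18}$$

It remains to bound the two ends. By eqs. (3.4) and (3.5), the integrand of $\Gamma$ is $O(\beta q^2)$, where $q=F^2p$, and $\beta\le\beta(z_1)$ for $z\ge z_1$. Since $F$ decreases,
$$q'\le F^2p',\qquad|(F^2p')'|\le C_1^2x^2q,$$
with $C_1$ independent of $\eta$. Gronwall's inequality gives $q(z)\lesssim q(z_1)e^{C_1x(z-z_1)}$.

Beyond $(1+\eta)Z$, eqs. (3.2) and (3.7) give $(Fp)''\ge2\eta x\,Fp$, so $q$ decays at least at the rate $\sqrt{2\eta x}$. Therefore
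$$|\Gamma-\Gamma_{\rm bulk}|\lesssim x^2Z\,e^{4C_1\eta xZ}m_1. \tag{3.19}$$

Fix $\eta<c_0/(8C_1)$. Both $1/x$ and $Z$ are bounded by powers of the large quantity $xZ$, so the positive term in eq. (3.18) exceeds all the others. *Thus $\Gamma>0$ at every resonance with sufficiently small $x$.*

### F. Higher surface modes

For $m=3$ and $4$, restrict $\mathcal M_m(m\Omega_a)$ to functions even in $z$. Two properties will be needed.

**1. The number of negative eigenvalues tends to infinity as $x\to0$.** The trial vector $(Fg\chi_{m+1},0)$ has the energy
$$\int F^2\left\{\tfrac12g'^2+\left[-k_mF^2+O(x^2)\right]g^2\right\}dz,\qquad k_3=\tfrac3{16},\quad k_4=\tfrac5{16}.$$
On $|z|\le Z/2$, eq. (3.11) gives $F^2\ge x$. The energy is therefore negative for a bump $g$ of width $L/\sqrt x$, with $L$ fixed and large. The number of disjoint symmetric pairs of such bumps is of order $\sqrt x\,Z\to\infty$.

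**2. The null space has dimension at most one for small $x$.** Let $U$ be a null vector, and suppose that $b(z)=(\chi_{m+1},u)$ vanishes at $z=0$. By parity, $b'(0)=0$ as well. In this paragraph, $|U|$ denotes the ordinary radial $L^2$ norm.

Kato's inequality gives $\frac12|U|''\ge(V_z-Cx)|U|$. Hence $|U|$ decreases beyond the point $z_*$ where $V_z=2Cx$. Define
$$E(z)=\cosh\min(|z|,z_*),\qquad K=\sup|U|/E .$$
The remainder $U^\perp=U-b\,(\chi_{m+1},0)$ obeys $(-\frac12\partial_z^2+1)|U^\perp|\lesssim xKE$. Since $(-\frac12\partial_z^2+1)E\ge\frac12E$, it follows that $|U^\perp|\lesssim xKE$.

For $|z|\le z_*$, the projected equation gives $|b''|\lesssim xKE$, and two integrations give $|b|\lesssim xKE$. Thus $K\lesssim xK$, which forces $U=0$. A null vector is therefore determined by $b(0)$.

## IV. RESONANCE AT ARBITRARY CHEMICAL POTENTIAL

For $\nu>2$, let $f_\nu(r)$ be the planar vortex with chemical potential $\nu$, and set $f_\nu=0$ for $\nu\le2$. It bifurcates from zero at $\nu=2$. The comparison principle gives $f\le f_\mu$, so $n\to0$ as $\mu\to2$, uniformly in $\lambda$.

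### A. Sign of the detuning in two limits

At fixed $\mu>2$, the anisotropy ranges over $0<\lambda<2\mu-4$. Both of the following limits hold uniformly for $\mu$ in a compact subset of $(2,\infty)$.

**1. Nearly ideal gas.** As $\lambda\to2\mu-4$, the vortex bifurcates from zero. Hence $n\to0$ while $x$ does not, and eq. (3.8) shows that $\Delta<0$.

**2. Very long trap.** As $\lambda\to0$, put $\zeta=\lambda z$ and $\nu=\mu-\frac12\zeta^2$. The function $f$ minimizes
$$\int\left[\tfrac12\lambda^2(f_\zeta,f_\zeta)+(f,(H_1-\nu)f)+\tfrac12(\rho,\rho)\right]d\zeta .$$
Because $H_1-\nu+f_\nu^2\ge0$, the last two terms exceed their planar minimum by at least $\frac12(\rho-f_\nu^2,\rho-f_\nu^2)$. Smooth approximations to $f_\nu$, used as trial functions, show that the total excess tends to zero. Thus $\rho\to f_\nu^2$ in $L^2(r\,dr\,d\zeta)$.

Take the trial vector $(0,\chi_0g(\zeta))$, with $g$ concentrated where $\nu$ lies just below 2. Its limiting energy in $\mathcal M_1(\omega)$ is proportional to $\omega+1-\nu$. For any $\omega<1$, this can be made negative. Hence $\Omega_a\to1$.

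Next take the planar quadrupole mode at a fixed $\nu$ slightly above 2, multiplied by a function of $\zeta$ concentrated near that value. By eq. (3.10), its limiting energy in $\mathcal M_2(2-c)$ is negative for some fixed $c>0$. Hence $\omega_q<2-c$ for small $\lambda$, and $\Delta>0$.

### B. Continuation of the resonance

The zero set of the analytic function $\Delta(\mu,\lambda)$ is now known to be compact over each compact interval of $\mu$. It contains no segment of constant $\mu$.

By Puiseux's theorem (see, for example, ref. [21]), the zero set of a non-zero analytic function of two real variables is locally a finite union of points and analytically parametrized branches. Continue each branch through the singular points. This gives a locally finite family of analytic curves, each either closed or without end points. The order to which $\Delta$ vanishes is constant along each curve, apart from isolated points.

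Choose a value of $\mu$ whose segment $0<\lambda<2\mu-4$ meets these curves transversally and avoids all singular points. Since $\Delta$ has opposite signs at the two ends, the segment crosses the curves of odd order an odd number of times in total.

A closed curve contributes an even number of crossings. So does a curve whose two ends both approach $\mu=2$, or both approach $\mu=\infty$. At least one curve must therefore run from $\mu\to2$ to $\mu\to\infty$. Together with eq. (3.8), this proves item 1 of the main result and condition (a).

On this curve, $\Gamma(s)$ is analytic, and it is positive as $s\to-\infty$ by sec. III E. Its zeros are consequently isolated, which gives condition (b).

For condition (c), use Rellich's theorem [22]. The eigenvalues of a one-parameter self-adjoint analytic family with fixed domain and compact resolvent can be labeled as analytic functions of the parameter. Apply it to the even part of $\mathcal M_m(m\Omega_a)$ for $m=3$ and $4$.

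Suppose that one eigenvalue vanished identically in $s$. By the second property in sec. III F, no other eigenvalue could vanish for large negative $s$. The number of negative eigenvalues would then be constant there, contradicting the first property. Each eigenvalue thus has only isolated zeros, and only finitely many eigenvalues approach zero on a bounded interval of $s$.

Conditions (a)-(c) therefore hold outside a set of $s$ with no accumulation point, and sec. II proves item 2. Since the curve covers every $\mu>2$, and each compact interval of $\mu$ corresponds to a bounded range of $s$, the exceptional chemical potentials are isolated.

### C. Physical interpretation

Two anomalous quanta carry energy $-2\Omega_a$ and angular momentum $-2$. One quadrupole quantum carries energy $\omega_q$ and angular momentum $+2$. At resonance, the three can be created together while both totals remain fixed. The amplitude $v_a$ is non-zero on the axis, so this process displaces the core, and a disturbance of size $A$ along the solution (1.6) grows in a time of order $1/A$.

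The result concerns the GP equation and a curve in the $(\mu,\lambda)$ plane. Continuous dependence on the parameters shows that the disturbance needed to leave the vortex tends to zero as one approaches an unstable point. The proof does not decide stability away from the curve, give a useful lower bound on $\Gamma$, or determine the ultimate fate of the vortex.

The resonance may lie near realistic geometries. For an experimental cigar-shape condensate, Feder *et al.* [8] computed a largest anomalous frequency of $0.73\,\omega_\perp$, close to half the Thomas-Fermi quadrupole frequency $\sqrt2\,\omega_\perp$. This comparison is only suggestive, and the growth rate there remains to be calculated.
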